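\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,fullpage,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\sss}{\mathrm{sss}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\exto}[1]{{\textstyle\bigwedge^{#1}_0}}

\title{A short proof of the purity criterion for cofree representations}
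\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be an irreducible stable representation of a simple group $G$. Edidin,
Satriano and Whitehead showed, with the aid of a computer, that $V$ is cofree
exactly when its strictly semi-stable locus has image of pure codimension one in
$V/G$. We give a short proof that can be checked by hand. One direction holds
for every connected reductive group, and the other comes from a single
inequality for the Dynkin index. We also reprove the companion theorem for tori.
\end{abstract}

\maketitle

\part{Main Results}

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $K$ of
characteristic $0$, let $V$ be a representation of $G$, and let
$\pi\colon V\to V/G=\Spec K[V]^G$ be the quotient map. For a finite group,
smoothness of the quotient forces the branch locus to be a divisor. Motivated by
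the local structure of good moduli spaces, Edidin, Satriano and Whitehead
\cite{ESW} proposed a counterpart for connected groups, in which the image of
the non-stable points plays the role of the branch locus. We first recall their
terminology.

\begin{definition}
A vector $v\in V$ is \emph{stable} if its orbit is closed and lies in the
closure of no other orbit, that is, if $Gv$ is a whole fiber of $\pi$. We write
$V^s$ for the set of stable vectors and $V^{\sss}$ for its complement, the
\emph{strictly semi-stable locus}. We call $V$ \emph{stable} if $V^s$ is
non-empty, and \emph{cofree} if $V/G$ is smooth and $\pi$ is flat.
\end{definition}

\begin{definition}
A stable representation is \emph{pure} if every irreducible component of
$\pi(V^{\sss})$ has codimension one in $V/G$. It is \emph{coprincipal} if, in
addition, the image of each irreducible component of $V^{\sss}$ is a principal
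divisor.
\end{definition}

Our aim is to give simple proofs of the two main theorems of \cite{ESW}. A
simple group is allowed to have a finite center.

\begin{theorem}[{\cite[Theorem 1.3]{ESW}}]\label{thm:simple}
For an irreducible stable representation of a simple group, cofreeness is
equivalent to purity.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.6]{ESW}}]\label{thm:tori}
For a stable representation of a torus, cofreeness is equivalent to
coprincipality.
\end{theorem}

In both theorems, the implication starting from cofreeness is a special case of
a general fact.

\begin{theorem}\label{thm:general}
Every stable cofree representation of a connected reductive group is
coprincipal, and in particular pure.
\end{theorem}

For the converse, let $G$ be simple of rank $\ell$, with Lie algebra $\fg$ and
Weyl group $W$. Fix a $W$-invariant inner product on the real span of the
weights. The \emph{index} of $V$ is $I(V)=\frac1\ell\sum_\mu|\mu|^2$, where
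$\mu$ runs over the weights of $V$ with multiplicity.

\begin{theorem}\label{thm:index}
Let $V$ be a non-trivial irreducible pure representation of a simple group, with
highest weight $\lambda$. Then
\begin{equation}\tag{$\star$}\label{star}
I(V)\le I(\fg)+2|\lambda|^2 .
\end{equation}
\end{theorem}

This inequality nearly characterizes cofreeness. Apart from two
$20$-dimensional representations of $\SL_4$ and their duals, all its solutions
appear in Table~\ref{t:cofree}, whose entries are classically known to be
cofree.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
$G$ & $V$, up to automorphisms of $G$\\ \hline
any & the adjoint representation\\
$\SL_n$ & $K^n$, $\Sym^2K^n$, $\ext2K^n$; \ $\ext3K^n$ for $6\le n\le9$;\\
        & $\ext4K^8$, $\Sym^3K^2$, $\Sym^4K^2$, $\Sym^3K^3$\\
$\Spin_n$, $n\ge5$ & $K^n$, $\Sym^2_0K^n$; \ (half-)spin for $n\le14$ and $n=16$\\
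$\Sp_{2n}$, $n\ge3$ & $K^{2n}$, $\exto2K^{2n}$; \ $\exto3K^6$, $\exto4K^8$\\
$G_2$, $F_4$, $E_6$, $E_7$ & the representations of dimension $7$, $26$, $27$, $56$\\
\hline
\end{tabular}
\medskip
\caption{Cofree representations. A subscript $0$ denotes the traceless part.}
\label{t:cofree}
\end{table}

\subsection{Earlier work and questions}
In \cite{ESW}, cofreeness is shown to imply purity by way of the theorem of
Dadok and Kac \cite{DK} that the irreducible cofree representations of simple
groups are polar, which rests on their classification. For the converse, a bound
on $\dim V$ leaves $11$ infinite families and $94$ further cases. These are
excluded using computer calculations, tables of generic stabilizers, and the
invariant theory of cubic hypersurfaces. The proof below needs none of these. It
uses the cofreeness of the entries of Table~\ref{t:cofree}, but not the
completeness of that table, which it reproves for stable representations.

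\begin{remark}[Relationship to a theorem of Schwarz]
Schwarz \cite{Sch94} proved that if $V$ is an irreducible representation of a
simple group and $V/G$ is singular, then $V$ is \emph{$2$-large}; see also
\cite[\S2]{Sch13}. In particular $V^{\sss}$ then has codimension at least two.
Combined with the classification in \cite{KPV,Pop}, this also shows that purity
implies cofreeness in Theorem~\ref{thm:simple}. We do not use his theorem.
Gorodski, Kollross and Wilking \cite{GKW} solve the analogous problem for
compact simple groups by estimating fixed loci of involutions.
\end{remark}

\begin{remark}[Sources of the method]
The idea of comparing the trace forms of $V$ and $\fg$ on a stabilizer is due to
Andreev, Vinberg and \'Elashvili \cite{AVE}, who showed that an infinite generic
stabilizer forces $I(V)\le I(\fg)$. Theorem~\ref{thm:index} is a version of
their inequality in codimension one. Related index arguments occur in
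\cite[\S13]{Sch80} and \cite{KL}. The idea of studying a divisorial component of
$V^{\sss}$ through one well-chosen one-parameter subgroup comes from
\cite{ESW}.
\end{remark}

Theorem~\ref{thm:general} answers the first part of \cite[Question 1.9]{ESW}
affirmatively. Its closest predecessor is a result of Brion
\cite[4.3, Corollaire 1]{Bri}, which assumes finite generic stabilizers and
concerns the non-principal orbits, a set that can be larger than $V^{\sss}$. We
do not address the second part of that question, on irreducible representations
of semisimple groups.

\section{Outline of the proofs}

\subsection{Theorem \ref{thm:simple}: from cofree to pure}
Suppose the generic stabilizer is finite. The map
$G\times V\to V\times_{V/G}V$ is then finite over the stable locus. A map of
affine varieties that is finite outside codimension two is finite everywhere, so
flatness of $\pi$ prevents $\pi(V^{\sss})$ from having a small component.
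Section~\ref{sec:onlyif} runs this argument for an arbitrary generic stabilizer.

\subsection{Theorem \ref{thm:simple}: from pure to cofree}
Purity provides a closed orbit with an infinite stabilizer $H$ whose slice
representation, after removing a trivial summand, has dimension at most
$\dim H+1$. In so small a representation, a hypersurface of vectors span lines
with infinite stabilizer. A tangent space count along this hypersurface gives
\eqref{star} in Section~\ref{sec:bound}. We solve \eqref{star} in
Section~\ref{sec:small}, mostly by counting one or two Weyl orbits of weights,
and exclude the two representations of $\SL_4$ in Section~\ref{sec:remaining}.

\subsection{Theorem \ref{thm:tori}}
For a coprincipal representation of a torus, the invariants are generated by
monomials in disjoint sets of variables. This is shown in
Section~\ref{sec:tori}.

\part{Representations of simple groups: proof of Theorem \ref{thm:simple}}

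\section{Basic facts about stable representations}

Throughout, $X=V/G$, $r=\dim X$, $\Sigma=\pi(V^{\sss})$, and $d$ is the largest
dimension of an orbit in $V$.

\begin{lemma}\label{l:basic}
Let $V$ be stable. Then $\dim V=r+d$, and $\Sigma$ is the closed set of points
of $X$ whose closed orbit has dimension less than $d$. Moreover
$V^{\sss}=\pi^{-1}(\Sigma)$.
\end{lemma}

\begin{proof}
Every fiber of $\pi$ has dimension at least $\dim V-r\ge d$. So a stable orbit
has dimension $d=\dim V-r$. Conversely, a closed orbit of dimension $d$ cannot
lie in the boundary of another orbit, so it is stable. Thus $\Sigma$ is the
image of the closed invariant set $\{v:\dim Gv<d\}$, and the lemma follows.
\end{proof}

Besides standard facts on reductive groups and their weights, we rely on three
published results.

\begin{theorem}[Luna \cite{Lun}]\label{thm:luna}
Let $Gv\subset V$ be a closed orbit. Then $G_v$ is reductive, and the stabilizer
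of every vector near $v$ is conjugate to a subgroup of $G_v$. The points of $X$
whose closed orbit has stabilizer conjugate to $G_v$ form a locally closed
stratum of dimension $\dim(V/\fg v)^{G_v}$. There are finitely many strata.
\end{theorem}

\begin{theorem}[Mumford {\cite[Corollary 2.5]{MFK}}]\label{thm:mumford}
Let a reductive group $\Gamma$ act on an affine variety $F$, and let $F'$ be an
invariant open set whose points have finite stabilizers and orbits closed in
$F$. Then the map $\Gamma\times F'\to F'\times F'$,
$(\gamma,y)\mapsto(\gamma y,y)$, is proper.
\end{theorem}

\begin{theorem}[\cite{KPV,Pop}; see also \cite{Sch78}]\label{thm:table}
The representations in Table~\ref{t:cofree} are cofree.
\end{theorem}

With the exception of the spin representation of $\Spin_{13}$, each entry of the
table either has $r\le1$, so that cofreeness is automatic, or comes from a
graded Lie algebra, so that it is cofree by Vinberg's theory \cite{Vin}.

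\section{Proof that cofree representations are pure}\label{sec:onlyif}

In this section $G$ is any connected reductive group.

\begin{proposition}\label{prop:equidim}
If $V$ is stable and all fibers of $\pi$ have dimension $d$, then $V$ is pure.
\end{proposition}

\begin{proof}
If not, there is an affine open set $X'\subset X$ such that
$\Sigma'=\Sigma\cap X'$ is non-empty of dimension at most $r-2$. The set
$Y=\pi^{-1}(X')$ is smooth and affine, and the complement of $Y^s=Y\cap V^s$ in
$Y$ has codimension at least two. Choose $y_0\in Y$ with $\dim Gy_0<d$.

We first factor out the generic stabilizer, using a device found in
\cite[Theorem 7.5]{Sch95}. By Theorem~\ref{thm:luna} and the connectedness of
$V^s$, the identity components of the stabilizers of stable vectors are all
conjugate to one reductive group $S$. Its normalizer $N$ is reductive
\cite[Lemma 1.1]{LR}, so $G/N$ is affine. Identify $G/N$ with the orbit of
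$\operatorname{Lie}S$ in the Grassmannian of $\fg$. Then $y\mapsto\fg_y$ is an
equivariant morphism $Y^s\to G/N$. Since the target is affine, it extends to an
equivariant morphism $\psi\colon Y\to G/N$.

After translating $y_0$, we may assume that $\psi(y_0)$ is the base point. Let
$F$ be an irreducible component of $\psi^{-1}(\psi(y_0))$ through $y_0$, and put
$c=\dim N/S=d-\dim G/N$. Then $\dim F\ge r+c$. Each fiber of $\pi$ in $Y$ maps
equivariantly onto $G/N$, so the fibers of $\pi|_F$ have dimension at most $c$.
Hence $F^s=F\cap V^s$ is dense in $F$. The group $S$ fixes $F^s$ pointwise, so
the $c$-dimensional reductive group $\Gamma=N^\circ/S$ acts on $F$. Its
stabilizers on $F^s$ are finite. As $F^s$ is a union of fibers of $\pi|_F$, the
$\Gamma$-orbits in $F^s$ are therefore closed in $F$.

Now let $B$ be the closure of the image of
\[
\phi\colon\Gamma\times F\to F\times_XF,\qquad(\gamma,y)\mapsto(\gamma y,y),
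\]
and let $B_0\subset B$ be the part lying over $\Sigma'$. Over
$B\smallsetminus B_0$, the map $\phi$ is proper by Theorem~\ref{thm:mumford} and
affine, hence finite. Thus $\dim B\ge r+2c$, whereas $\dim B_0\le r-2+2c$. Let
$\widetilde B$ be the normalization of $B$ in the function field of
$\Gamma\times F$. Any $f\in K[\Gamma\times F]$ is integral over the local rings
of $B\smallsetminus B_0$. So, as a rational function on $\widetilde B$, it is
regular outside codimension two, and hence everywhere. Therefore
$K[\Gamma\times F]\subset K[\widetilde B]$, and $\phi$ is finite.

It follows that $\Gamma_{y_0}$ is finite. Since $G_{y_0}\subset N$, we get
$\dim G_{y_0}=\dim S$. This says that $\dim Gy_0=d$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Flatness implies that all fibers have dimension $d$, so $V$ is pure. The graded
ring $K[X]$ is regular, hence a polynomial ring. So $\Sigma$ is cut out by one
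equation, and every component $Z$ of $V^{\sss}$ is a hypersurface. Since $G$ is
connected, $Z$ is invariant. Thus $\pi(Z)\subset\Sigma$ is closed, irreducible,
and of dimension at least $\dim V-1-d=r-1$. It is a prime divisor in an affine
space, and so is principal.
\end{proof}

\section{Bounding the index of a pure representation}\label{sec:bound}

Let $U$ be a representation of a connected reductive group $H$, and let $x$ be a
one-parameter subgroup of $H$, which we identify with its derivative in $\fh$.
Write $U_j$ for the weight spaces of $x$, write $U_{\ge j}$ and so on for their
sums, and let $m$ be the largest absolute value of a weight of $x$ on $U$. We
consider two conditions on $x$:
\begin{enumerate}[label=(\Alph*)]
\item\label{A} $\tr_Ux^2-\tr_\fh x^2\le\frac32m^2$;
\item\label{B} $\dim U_j=\dim U_{-j}$ and
$\dim U_{\ge j}\le\dim\fh_{\ge j}+1$ for all $j\ge1$.
\end{enumerate}
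Note that $\dim\fh_j=\dim\fh_{-j}$ always holds. The next lemma is the key step.

\begin{lemma}\label{l:key}
Suppose that $\dim H>0$, that $\dim U\le\dim H+1$, and that $\fh$ acts on $U$
with trace zero. Then some non-trivial one-parameter subgroup of $H$ satisfies
\ref{A} or \ref{B}.
\end{lemma}

\begin{proof}
Let $n=\dim U$. If $n\le2$, every $x$ satisfies \ref{B}, so assume $n\ge3$. Let
$Z$ be the set of $u\in U$ for which the linear map
\[
\fh\oplus K\to U,\qquad(\xi,t)\mapsto\xi u-tu
\]
is not injective. Either $Z=U$, or $n=\dim H+1$ and $Z$ is the zero set of a
determinant that is homogeneous of degree $n$ in $u$. In both cases
$\dim Z\ge n-1$.

For non-zero $u\in Z$, the stabilizer in $H$ of the line $Ku$ has positive
dimension, so it contains a copy of $\mathbb G_m$ or of $\mathbb G_a$. In the
second case $u$ is killed by a non-zero nilpotent element of $\fh$, to which we
apply the Jacobson--Morozov theorem. Accordingly, $u$ lies in a subspace $E$ of
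one of two kinds:
\begin{enumerate}[label=(\roman*)]
\item $E=U_s$, for a non-trivial one-parameter subgroup $x$ and an integer $s$;
\item $E=U_{\ge0}$, where $x$ is the diagonal torus of a non-trivial
homomorphism $\SL_2\to H$.
\end{enumerate}
Up to the action of $H$ there are finitely many such subspaces, since each is a
sum of weight spaces of a maximal torus. So $\dim HE\ge n-1$ for one of them. By
generic smoothness of $H\times E\to\overline{HE}$, there is a vector $u\in E$
such that
\begin{equation}\label{eq:codim}
\fh u+E\ \text{ has codimension at most one in }U.
\end{equation}

In case (i) we have $\fh_ju\subset U_{j+s}$. By \eqref{eq:codim}, the maps
$\fh_j\to U_{j+s}$ for $j\ne0$ are all surjective, except that one of them may
have a one-dimensional cokernel. Hence, for some weight $a$ of $x$ on $U$,
\[
\tr_Ux^2+ns^2=\tr_U(x-s)^2\le\tr_\fh x^2+(a-s)^2,
\]
where the equality uses $\tr_Ux=0$. As $n\ge3$, we obtain \ref{A}:
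\[
\tr_Ux^2-\tr_\fh x^2\le(a-s)^2-3s^2=\tfrac32a^2-\tfrac12(a+2s)^2\le\tfrac32m^2 .
\]

In case (ii) the weights of $x$ on $U$ are symmetric about $0$. For $j\ge1$,
both $E$ and $\fh_{>-j}u$ lie in $U_{>-j}$. By \eqref{eq:codim}, the image of
$\fh_{\le-j}u$ in $U/U_{>-j}$ has codimension at most one. Thus
$\dim U_{\le-j}\le\dim\fh_{\le-j}+1$, which gives \ref{B} by symmetry.
\end{proof}

\begin{proposition}\label{prop:AB}
Let $V$ be a non-trivial pure representation of a semisimple group $G$. Then
some non-trivial one-parameter subgroup of $G$ satisfies \ref{A} or \ref{B},
with $(V,\fg)$ in place of $(U,\fh)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:basic}, $\Sigma$ is a union of strata and contains $\pi(0)$. By
purity, one of these strata has dimension $r-1$. Let $Gv$ be a closed orbit in
that stratum, and let $H=G_v^\circ$. Then $\dim H>0$, because $\dim Gv<d$. By
Theorem~\ref{thm:luna}, there is an isomorphism of $H$-modules
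\[
V\simeq\fg/\fh\oplus K^{r-1}\oplus U,
\]
with trivial action on $K^{r-1}$. Since $\dim V=r+d\le r+\dim G$, we have
$\dim U\le\dim H+1$. The algebra $\fh$ acts with trace zero on $V$, $\fg$ and
$\fh$, hence on $U$. Let $x$ be given by Lemma~\ref{l:key}. For $j\ne0$,
\[
\dim V_j-\dim\fg_j=\dim U_j-\dim\fh_j ,
\]
and $m$ can only increase when $U$ is replaced by $V$. So both conditions pass
from $(U,\fh)$ to $(V,\fg)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Take $x$ as in Proposition~\ref{prop:AB}, conjugate it into the maximal torus,
and view it in the weight space by means of the inner product. Since $W$ acts
irreducibly, the invariant quadratic form $\tr_Vx^2$ is a multiple of $|x|^2$,
and summing over an orthonormal basis shows that the multiple is $I(V)$. The
same holds for $\fg$. In case \ref{B},
\[
\tr_Vx^2-\tr_\fg x^2=2\sum_{j\ge1}(2j-1)\bigl(\dim V_{\ge j}-\dim\fg_{\ge j}\bigr)
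\le2\sum_{j=1}^m(2j-1)=2m^2 .
\]
So in either case
\begin{equation}\label{eq:m}
\bigl(I(V)-I(\fg)\bigr)|x|^2\le2m^2 .
\end{equation}
Every weight of $V$ has length at most $|\lambda|$, so $m\le|\lambda|\,|x|$.
This proves \eqref{star}.
\end{proof}

\section{Representations of small index}\label{sec:small}

Purity and cofreeness depend only on the image of $G$ in $\GL(V)$. We may
therefore take $G$ simply connected, and we work up to automorphisms of $G$.

\begin{proposition}\label{prop:list}
A non-trivial irreducible representation satisfying \eqref{star} either appears
in Table~\ref{t:cofree}, or is the representation of $\SL_4$ with highest weight
$3\omega_1$ or $\omega_1+\omega_2$.
\end{proposition}

The proof occupies this section. Inequality \eqref{star} is unaffected by
rescaling the inner product. For the classical groups we use the usual
orthonormal coordinates $\epsilon_i$, and for the exceptional groups we give the
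long roots square length $2$.

For a weight $\mu$, put $o(\mu)=|W\mu|/\ell$. Its orbit contributes at least
$o(\mu)|\mu|^2$ to $I(V)$. So \eqref{star} implies
\begin{align}
\bigl(o(\lambda)-2\bigr)|\lambda|^2&\le I(\fg),\label{eq:one}\\
\bigl(o(\lambda)-2\bigr)|\lambda|^2+o(\mu)|\mu|^2&\le I(\fg)
\quad\text{for every weight $\mu\notin W\lambda$ of $V$.}\label{eq:two}
\end{align}
Recall that if $\mu$ is a weight of $V$ and $\alpha$ is a root with
$(\mu,\alpha)>0$, then $\mu-\alpha$ is a weight of $V$. Exact values of the
index come from the trace of the Casimir operator:
\begin{equation}\label{eq:casimir}
I(V)=\frac{\dim V}{\dim\fg}\,(\lambda,\lambda+2\rho),
\end{equation}
where $\rho$ is half the sum of the positive roots. This formula shows that the
six representations in Table~\ref{t:miss} violate \eqref{star}, and we discard
them when they arise.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
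\begin{tabular}{|c|cccccc|}
\hline
$G$ & $\SL_3$ & $\SL_5$ & $\Spin_5$ & $\Spin_7$ & $\Sp_8$ & $G_2$\\
$\lambda$ & $2\omega_1+\omega_2$ & $\omega_1+\omega_2$ & $(\frac32,\frac12)$
 & $(1,1,1)$ & $(1,1,1,0)$ & $2\omega_1$\\ \hline
$\dim V$ & $15$ & $40$ & $16$ & $35$ & $48$ & $27$\\
$I(V)$ & $20$ & $22$ & $12$ & $20$ & $28$ & $18$\\
$I(\fg)$ & $6$ & $10$ & $6$ & $10$ & $20$ & $8$\\
$|\lambda|^2$ & $14/3$ & $16/5$ & $5/2$ & $3$ & $3$ & $8/3$\\
\hline
\end{tabular}
\medskip
\caption{Six representations that violate \eqref{star}.}
\label{t:miss}
\end{table}

\subsection{The case of $\SL_n$}
Here $I(\fg)=2n$. Call a weight \emph{mixed} if its coordinates take at least
three distinct values. A mixed weight $\mu$ has two coordinates differing by at
least $2$, so $|\mu|^2\ge2$, with equality only if $\mu$ is a root. The size of
$W\mu$ is a multinomial coefficient. It gives $o(\mu)=n$ if the values of the
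coordinates occur $1$, $1$ and $n-2$ times. For any other mixed weight, $n\ge4$
and $o(\mu)\ge3n/2$.

\smallskip\noindent\emph{Symmetric powers.}
For $\lambda=k\omega_1$, inequality \eqref{star} reads
\[
\binom{n+k}{k-1}\le2n+2k^2\Bigl(1-\frac1n\Bigr).
\]
It fails for $(n,k)=(2,5),(3,4),(4,4)$, and for $k=3$, $n\ge5$. Failure persists
as $k$ grows: replacing $k$ by $k+1$ multiplies the left side by
$(n+k+1)/k\ge(1+1/k)^2$, and the right side by at most $(1+1/k)^2$. This leaves
$k\le2$ and $(n,k)=(2,3),(2,4),(3,3),(4,3)$.

\smallskip\noindent\emph{Exterior powers.}
For $\lambda=\omega_k$ with $3\le k\le n/2$, we have $I(V)=\binom{n-2}{k-1}$ and
$|\lambda|^2\le n/4$. So $\binom{n-2}{k-1}\le5n/2$. This fails for $n\ge10$ and
for $(n,k)=(9,4)$, leaving $k=3$, $n\le9$, and $(n,k)=(8,4)$.

\smallskip\noindent\emph{Other multiples of a fundamental weight.}
Let $\lambda=k\omega_i$ with $k\ge2$ and $2\le i\le n-2$. Then
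$o(\lambda)\ge n/2\ge2$, and $\mu=\lambda-(\epsilon_i-\epsilon_{i+1})$ is a
mixed weight of $V$, so $o(\mu)|\mu|^2\ge2n$. By \eqref{eq:two}, $o(\lambda)=2$
and $\mu$ is a root. Hence $n=4$ and $k=2$, so $V$ is the representation
$\Sym^2_0K^6$ of $\SL_4=\Spin_6$.

\smallskip\noindent\emph{Mixed highest weights.}
Let $\lambda$ be mixed and suppose $V$ is not the adjoint representation, so
that $|\lambda|^2>2$. If $o(\lambda)\ge3n/2$, the left side of \eqref{eq:one}
exceeds $3n-4\ge2n$. So $o(\lambda)=n$. Up to duality, $\lambda$ is then
$a\omega_1+b\omega_2$ or $a\omega_1+b\omega_{n-1}$ with $a,b\ge1$, and
\eqref{eq:one} gives
\[
|\lambda|^2\le\frac{2n}{n-2}.
\]
For $n=3$ this says $a^2+ab+b^2\le9$, which leaves only $2\omega_1+\omega_2$ and
its dual. For $n\ge4$ the bound is at most $4$. Now $|\lambda|^2$ increases with
$a$ and $b$, and the weights $2\omega_1+\omega_{n-1}$, $2\omega_1+\omega_2$,
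$\omega_1+2\omega_2$ have square lengths $5-\frac1n$, $10-\frac{16}n$,
$13-\frac{25}n$, all greater than $4$. So $\lambda=\omega_1+\omega_2$, of square
length $5-\frac9n$, and the bound forces $n\le5$. By Table~\ref{t:miss}, only
$n=4$ survives.

\subsection{The cases of $\Spin_n$ and $\Sp_{2n}$}
In types $B_\ell$ ($\ell\ge2$), $C_\ell$ ($\ell\ge3$) and $D_\ell$ ($\ell\ge4$),
the index $I(\fg)$ equals $4\ell-2$, $4\ell+4$ and $4\ell-4$ respectively. We
always have $o(\lambda)\ge2$, so \eqref{eq:one} and \eqref{eq:two} give
\begin{equation}\label{eq:any}
\bigl(o(\mu)-2\bigr)|\mu|^2\le I(\fg)\quad\text{for every weight $\mu$ of $V$.}
\end{equation}

\smallskip\noindent\emph{Step 1: in each weight $\mu$ of $V$, the non-zero
coordinates have a single absolute value.}
Suppose not. If some coordinate of $\mu$ vanishes, then $\ell\ge3$,
$|\mu|^2\ge5$ and $o(\mu)\ge4(\ell-1)$. This contradicts \eqref{eq:any}, as
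$5(4\ell-6)>4\ell+4$. If no coordinate vanishes, then $|\mu|^2\ge2+\ell/4$,
while $o(\mu)\ge2^\ell$ in types $B$ and $C$ and $o(\mu)\ge2^{\ell-1}$ in type
$D$. This contradicts \eqref{eq:any} except in type $B_2$. There $o(\mu)=4$, so
\eqref{eq:any} forces $\mu$ to be conjugate to $(\frac32,\frac12)$, and
\eqref{eq:two} forces $\mu\in W\lambda$. This case is in Table~\ref{t:miss}.

\smallskip\noindent\emph{Step 2: the shape of $\lambda$.}
By Step 1, up to an automorphism, $\lambda=a(\epsilon_1+\dots+\epsilon_k)$ with
$a>0$. Suppose $a>1$ and $\lambda\ne2\epsilon_1$. Subtract from $\lambda$ the
root $\epsilon_k-\epsilon_{k+1}$ if $k<\ell$. If $k=\ell$, subtract
$\epsilon_\ell$ in type $B$ and $\epsilon_{\ell-1}+\epsilon_\ell$ in types $C$
and $D$. The resulting weight contradicts Step 1. Since $2\epsilon_1$ is in
Table~\ref{t:cofree}, it remains to consider $a=\frac12$ and $a=1$.

\smallskip\noindent\emph{Step 3: $a=\frac12$.}
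Here $V$ is a (half-)spin representation, all of whose weights have square
length $\ell/4$. So \eqref{star} reads $2^\ell\le18\ell-8$ in type $B$ and
$2^{\ell-1}\le18\ell-16$ in type $D$. These give $\ell\le6$ and $\ell\le8$, as
in Table~\ref{t:cofree}.

\smallskip\noindent\emph{Step 4: $a=1$.}
The cases $k\le2$ are in Table~\ref{t:cofree}, so let $k\ge3$. Subtracting roots
$\epsilon_{i-1}+\epsilon_i$, we find that $\epsilon_1+\epsilon_2+\epsilon_3$ or
$\epsilon_1+\dots+\epsilon_4$ is a weight of $V$. For $\ell\ge5$ each of these
has at least $8\binom\ell3$ conjugates, so the left side of \eqref{eq:any} is at
least $4(\ell-1)(\ell-2)-6>4\ell+4$. For $B_4$ with $k=3,4$ and for $D_4$ with
$k=3$, the weight $(1,1,1,0)$ occurs and makes the left side $18>I(\fg)$. The
cases $B_3$ and $C_4$ with $k=3$ are in Table~\ref{t:miss}. We are left with
$\exto3K^6$, $\exto4K^8$, and $D_4$ with $k=4$. The last is $\Sym^2_0K^8$ up to
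triality.

\subsection{The exceptional groups}
Let $\theta$ be the highest root. Then $(\lambda,\theta)\ge1$, and
$(\theta,\alpha)\le2$ for every root $\alpha$. Polarizing the identity
$\tr_\fg x^2=I(\fg)|x|^2$ gives
\[
I(\fg)\le I(\fg)\,(\lambda,\theta)=2\sum_{\alpha>0}(\lambda,\alpha)(\theta,\alpha)
\le8(\lambda,\rho).
\]
If $\dim V\ge4\dim\fg$, then \eqref{eq:casimir} yields
$I(V)\ge4|\lambda|^2+I(\fg)$, contrary to \eqref{star}. So $\dim V<4\dim\fg$. By
Weyl's formula, the smallest dimensions of non-trivial irreducible
representations are
\[
G_2\colon 7,14,27,64;\quad F_4\colon 26,52,273;\quad E_6\colon 27,78,351;\quad
E_7\colon 56,133,912;\quad E_8\colon 248,3875.
\]
In each list the last entry exceeds $4\dim\fg$, and the others belong to
Table~\ref{t:cofree} or Table~\ref{t:miss}. This completes the proof of
Proposition~\ref{prop:list}.\qed

\section{The two remaining cases}\label{sec:remaining}

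\begin{lemma}\label{l:sl4}
The representations of $\SL_4$ with highest weights $(3,0,0,0)$ and $(2,1,0,0)$
are not pure.
\end{lemma}

\begin{proof}
By \eqref{eq:casimir}, $I(V)-I(\fg)$ equals $13$ and $5$ respectively, while
$|\lambda|^2$ equals $\frac{27}4$ and $\frac{11}4$. Suppose $V$ is pure, and
take $x$ as in Proposition~\ref{prop:AB}, conjugated to be dominant. In both
cases $I(V)-I(\fg)>\frac32|\lambda|^2$, so \ref{A} fails and \ref{B} holds. The
extreme weights of $x$ on $V$ are $(\lambda,x)$ and $-(\lambda^*,x)$, where
$\lambda^*$ is the highest weight of $V^*$. By the symmetry in \ref{B},
$2m=(\lambda+\lambda^*,x)$. So \eqref{eq:m} gives
\[
I(V)-I(\fg)\le\tfrac12|\lambda+\lambda^*|^2,
\]
and equality requires $x$ to be proportional to $\lambda+\lambda^*$.

In the first case $\lambda+\lambda^*=(3,0,0,-3)$, and we get $13\le9$, which is
absurd. In the second case $\lambda+\lambda^*=(2,1,-1,-2)$ and equality holds,
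so $x$ is a multiple of this vector. The weights of $V$ are the twelve weights
$2\epsilon_i+\epsilon_j$ with $i\ne j$, and the four weights $-\epsilon_i$, each
taken twice. Exactly two of these twenty vanish on $x$. Hence $\dim V_{\ge1}=9$
and $\dim\fg_{\ge1}=6$, contrary to \ref{B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
A stable cofree representation is pure by Theorem~\ref{thm:general}. Conversely,
let $V$ be irreducible and pure. If $V$ is trivial, it is cofree. Otherwise it
satisfies \eqref{star} by Theorem~\ref{thm:index}. By
Proposition~\ref{prop:list} and Lemma~\ref{l:sl4} it appears in
Table~\ref{t:cofree}, so it is cofree by Theorem~\ref{thm:table}.
\end{proof}

\part{Representations of tori}

\section{Proof of Theorem \ref{thm:tori}}\label{sec:tori}

By Theorem~\ref{thm:general}, we need only show that a coprincipal
representation $V$ of a torus $T$ is cofree. We follow the analysis of invariant
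monomials in \cite{ESW}, arranged so that no induction is needed.

Choose a basis $e_1,\dots,e_n$ of weight vectors, with dual coordinates
$z_1,\dots,z_n$. Each component of $V^{\sss}=\pi^{-1}(\Sigma)$ is a component of
the preimage of a principal divisor, so it is a hypersurface. It is also
preserved by all invertible diagonal matrices, since these commute with $T$.
Thus $V^{\sss}=\bigcup_{i\in J}\{z_i=0\}$ for some set of indices $J$.

For $i\in J$, the image of $\{z_i=0\}$ has ideal $\fp_i=z_iK[V]\cap K[V]^T$. By
hypothesis this is a principal prime of height one. It contains a monomial, so
it is generated by a monomial $f_i$. Suppose $z_j$ divides $f_i$. Since the zero
set of $f_i$ lies in $V^{\sss}$, we have $j\in J$. Then $\fp_i\subset\fp_j$, so
these primes are equal and $f_i=f_j$. Hence the distinct monomials
$g_1,\dots,g_p$ among the $f_i$ involve disjoint sets of variables, which
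partition $\{z_i:i\in J\}$. An invariant monomial divisible by $z_i$, with
$i\in J$, is divisible by $f_i$. So every invariant monomial is a product of
powers of $g_1,\dots,g_p$ and an invariant monomial in the remaining variables.

Now let $k\notin J$. The vector $v=\sum_{i\in J}e_i$ is stable and
$v+e_k\notin Tv$, so some invariant monomial separates $v$ from $v+e_k$. This
monomial involves $z_k$ and no other variable with index outside $J$. Removing
its factors $g_1,\dots,g_p$ leaves an invariant positive power of $z_k$. As $T$
is connected, $z_k$ is invariant.

Therefore $K[V]^T$ is generated by $g_1,\dots,g_p$ and the $z_k$ with
$k\notin J$. These are monomials in disjoint sets of variables. So $V/T$ is an
affine space, and $\pi$ is a product of non-constant maps from affine spaces to
$\mathbb A^1$. Each such map is flat, so $V$ is cofree.\qed

\begin{thebibliography}{Sch95}

\bibitem[AVE]{AVE}
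E.~M. Andreev, \`E.~B. Vinberg, and A.~G. \'Elashvili, \emph{Orbits of greatest
dimension in semi-simple linear Lie groups}, Funct. Anal. Appl. \textbf{1}
(1967), 257--261.

\bibitem[Bri]{Bri}
M.~Brion, \emph{Sur les modules de covariants}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{26} (1993), 1--21.

\bibitem[DK]{DK}
J.~Dadok and V.~Kac, \emph{Polar representations}, J. Algebra \textbf{92}
(1985), 504--524.

\bibitem[ESW]{ESW}
D.~Edidin, M.~Satriano, and S.~Whitehead, \emph{On a smoothness characterization
for good moduli spaces}, arXiv:1905.04845.

\bibitem[GKW]{GKW}
C.~Gorodski, A.~Kollross, and B.~Wilking, \emph{Actions on positively curved
manifolds and boundary in the orbit space}, arXiv:2112.00513.

\bibitem[KPV]{KPV}
V.~G. Kac, V.~L. Popov, and \`E.~B. Vinberg, \emph{Sur les groupes lin\'eaires
alg\'ebriques dont l'alg\`ebre des invariants est libre}, C. R. Acad. Sci. Paris
S\'er. A-B \textbf{283} (1976), A875--A878.

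\bibitem[KL]{KL}
F.~Knop and P.~Littelmann, \emph{Der Grad erzeugender Funktionen von
Invariantenringen}, Math. Z. \textbf{196} (1987), 211--229.

\bibitem[Lun]{Lun}
D.~Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'emoire \textbf{33}
(1973), 81--105.

\bibitem[LR]{LR}
D.~Luna and R.~W. Richardson, \emph{A generalization of the Chevalley
restriction theorem}, Duke Math. J. \textbf{46} (1979), 487--496.

\bibitem[MFK]{MFK}
D.~Mumford, J.~Fogarty, and F.~Kirwan, \emph{Geometric invariant theory}, third
ed., Springer-Verlag, Berlin, 1994.

\bibitem[Pop]{Pop}
V.~L. Popov, \emph{Representations with a free module of covariants}, Funct.
Anal. Appl. \textbf{10} (1976), 242--244.

\bibitem[Sch78]{Sch78}
G.~W. Schwarz, \emph{Representations of simple Lie groups with a free module of
covariants}, Invent. Math. \textbf{50} (1978/79), 1--12.

\bibitem[Sch80]{Sch80}
\bysame, \emph{Lifting smooth homotopies of orbit spaces}, Publ. Math. IH\'ES
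\textbf{51} (1980), 37--135.

\bibitem[Sch94]{Sch94}
\bysame, \emph{Differential operators on quotients of simple groups}, J. Algebra
\textbf{169} (1994), 248--273.

\bibitem[Sch95]{Sch95}
\bysame, \emph{Lifting differential operators from orbit spaces}, Ann. Sci.
\'Ecole Norm. Sup. (4) \textbf{28} (1995), 253--305.

\bibitem[Sch13]{Sch13}
\bysame, \emph{Vector fields and Luna strata}, arXiv:1110.3523.

\bibitem[Vin]{Vin}
\`E.~B. Vinberg, \emph{The Weyl group of a graded Lie algebra}, Math. USSR-Izv.
\textbf{10} (1976), 463--495.

\end{thebibliography}

\end{document}
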